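\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The planar bilinear cone multiplier without square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roncal, Shrivastava, Shuin and Zheng on the $L^{p_1}\times L^{p_2}\to L^p$ boundedness of the bilinear cone multiplier on $\R^2\times\R^2$. It uses Plancherel's theorem, a localization to rectangles and interpolation, and needs no square function or maximal function. The same argument gives a larger range: in particular, every positive index is admissible for $L^2\times L^\infty\to L^2$. For $p_1,p_2\ge2$ the range is optimal up to the endpoint.
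\end{abstract}

\maketitle

\section{Introduction}

The question of the $L^p$ bounds for the cone multiplier $(1-|\xi'|^2/\xi_n^2)_+^\lambda$ was raised by Stein \cite{Ste79}. Following Mockenhaupt \cite{Moc93}, one usually multiplies this symbol by a cutoff $\varphi(\xi_n)$, where $\varphi\in C_c^\infty([1/2,2])$. In $\R^3$ the problem was settled by Guth, Wang and Zhang \cite{GWZ20}. On the bilinear side, the model for symbols singular along a curved hypersurface is the Bochner--Riesz symbol $(1-|\xi|^2-|\eta|^2)_+^\lambda$; see \cite{GL06,BGSY15,JLV18}.

The bilinear cone multiplier, first considered by Shrivastava and Shuin (see the account in \cite{RSSZ26}), combines the two. In the plane it acts on $f,g\in\mathcal S(\R^2)$ by
\begin{equation}\label{eq:cone}
\mathcal C^\lambda(f,g)(x)=\int_{\R^4}\Big(1-\frac{\xi_1^2}{\xi_2^2}-\frac{\eta_1^2}{\eta_2^2}\Big)_+^\lambda\varphi(\xi_2)\varphi(\eta_2)\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
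\end{equation}
Write $p_-$ and $p_+$ for the smaller and the larger of $p_1,p_2$. Roncal, Shrivastava, Shuin and Zheng \cite[Theorem 1.1]{RSSZ26} proved that, for $1<p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}\le1$, the operator $\mathcal C^\lambda$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ provided that
\begin{equation}\label{eq:old}
\lambda>\begin{cases}
0, & 2\le p_-\le p_+\le4,\\[2pt]
\frac12-\frac2{p_+}, & 2\le p_-\le4\le p_+,\\[2pt]
1-\frac2p, & p_->4,\\[2pt]
\max\big\{\frac2{p_-}-1,\ \frac1{p_-}-\frac2{p_+}\big\}, & p_-\le2.
\end{cases}
\end{equation}
They dominate the operator by products of square functions. These are estimated by strong and Kakeya maximal functions, together with a uniform version of C\'ordoba's $L^4$ inequality for sectors \cite{Cor82}. Here we estimate the bilinear operator directly, and none of these tools is needed.

\subsection{Main result and method of proof}

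We prove the following.

\begin{theorem}\label{thm:main}
Let $1\le p_1,p_2,p\le\infty$ with $\frac1p=\frac1{p_1}+\frac1{p_2}$, and let
\[
\lambda>\lambda_0(p_1,p_2):=\max\Big\{0,\ \frac2{p_-}-1,\ 1-\frac2p\Big\}.
\]
Then, for all $f\in L^{p_1}(\R^2)$ and $g\in L^{p_2}(\R^2)$,
\begin{equation}\label{eq:main}
\|\mathcal C^\lambda(f,g)\|_p\le C\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
\end{theorem}

This contains every case of \eqref{eq:old}. In the first and fourth cases $p\le2$, so $\lambda_0$ equals $0$ and $\frac2{p_-}-1$, respectively. In the third, $\lambda_0=1-\frac2p$. In the second, $\frac2{p_-}\ge\frac12$ gives $\lambda_0=\max\{0,1-\frac2p\}\le\frac12-\frac2{p_+}$. At $(p_1,p_2)=(2,\infty)$, for instance, the condition $\lambda>\frac12$ is relaxed to $\lambda>0$.

\begin{remark}
It was conjectured in \cite[Remark 1.2]{RSSZ26} that $\lambda>0$ always suffices. Theorem~\ref{thm:main} confirms this when $p\le2\le p_-$. The conjecture is false when $p>2$, because $\lambda\ge1-\frac2p$ is then necessary (Proposition~\ref{prop:nec}). We make no claim of optimality for $p_-<2$.
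\end{remark}

The idea is the following. In the slope variables $s=\xi_1/\xi_2$, $t=\eta_1/\eta_2$, the symbol is singular on the unit circle. Consider its part at distance about $\delta$ from the circle, normalized to have size one. Away from the lines $s=0$, $t=0$ and $s=t$, Plancherel's theorem shows that this part maps $L^2\times L^2$ to $L^2$ with norm $O(\delta)$. Its kernel lives at scale $\delta^{-1}$, and on a disc of that radius the $L^2$ norm of $g$ is $O(\delta^{-1}\|g\|_\infty)$. Hence the $L^2\times L^\infty\to L^2$ norm is $O(1)$. At distance $\theta$ from one of the three lines, the first estimate loses a factor $\theta^{-1/2}$. But there the disc can be replaced by a rectangle of area $\theta\delta^{-2}$, which recovers the loss exactly.

The individual devices are classical. Combining an $L^2$ estimate with localization is the argument of Fefferman and Stein for Bochner--Riesz means \cite{Fef73}; bilinear versions are in \cite[Section 2]{BGSY15} and \cite[Lemma 4.3]{JLV18}. The $L^2$ computation for transversal waves and the dyadic decomposition in the angle are standard in bilinear restriction theory; see \cite{TVV98}. The separation of variables that gives the $L^2\times L^2\to L^1$ bound comes from \cite{BGSY15}; see also \cite{HM26}. Our contribution is to notice that, for the cone, these devices reach $L^2\times L^\infty\to L^2$ with only a logarithmic loss.

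\subsection*{Organization of the paper}
Section~\ref{sec:dec} reduces Theorem~\ref{thm:main} to three estimates for the dyadic pieces. The two easy ones are proved in Section~\ref{sec:easy} and the third in Section~\ref{sec:L2}. Appendix~\ref{app} contains the necessary condition and is not used in the proof.

\subsection*{Notation}
Throughout, $s=\xi_1/\xi_2$ and $t=\eta_1/\eta_2$. Constants implied by $\lesssim$ may depend on $\lambda$, $\varphi$ and the exponents, but never on $\delta$ or $\theta$. For $M\in C_c^\infty(\R^2\times\R^2)$, with inverse Fourier transform $\check M$, we put
\[
T_M(f,g)(x)=\int_{\R^4}\check M(y,z)f(x-y)g(x-z)\,dy\,dz .
\]
Since $\check M$ is a Schwartz function, this makes sense for $f,g$ in any Lebesgue spaces. For $f,g\in L^2$ it equals $\int M(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta$.

\section{Decomposition of the multiplier. Proof of Theorem~\ref{thm:main}}\label{sec:dec}

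Fix $\gamma\in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$. Then $\beta(r):=\gamma(r)-\gamma(2r)$ is supported in $\{\frac12\le|r|\le2\}$, and $\psi(r):=r_+^\lambda\beta(r)$ belongs to $C_c^\infty([1/2,2])$. Let $\delta$ run over $1,\frac12,\frac14,\dots$. For $r\le1$ we have $r_+^\lambda=\sum_\delta\delta^\lambda\psi(r/\delta)$. Therefore, on Schwartz functions,
\begin{equation}\label{eq:dec}
\mathcal C^\lambda=\sum_\delta\delta^\lambda\,\mathcal C_\delta,\qquad
\mathcal C_\delta:=T_{M_\delta},\qquad
M_\delta(\xi,\eta):=\psi\Big(\frac{1-s^2-t^2}{\delta}\Big)\varphi(\xi_2)\varphi(\eta_2).
\end{equation}
The theorem follows from the next three propositions.

\begin{proposition}\label{prop:kernel}
We have $\|\check M_\delta\|_1\lesssim\delta^{-1}$. Consequently $\|\mathcal C_\delta(f,g)\|_p\lesssim\delta^{-1}\|f\|_{p_1}\|g\|_{p_2}$ for all exponents as in Theorem~\ref{thm:main}.
\end{proposition}

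\begin{proposition}\label{prop:221}
We have $\|\mathcal C_\delta(f,g)\|_1\lesssim\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proposition}\label{prop:key}
If $(p_1,p_2)$ is $(2,\infty)$ or $(\infty,2)$, then $\|\mathcal C_\delta(f,g)\|_2\lesssim\log(2/\delta)\|f\|_{p_1}\|g\|_{p_2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the bilinear Riesz--Thorin theorem \cite[Theorems 4.4.1 and 5.1.1]{BL76}: for exponents in $[1,\infty]$, the logarithm of the $L^{p_1}\times L^{p_2}\to L^p$ norm of a bilinear operator on simple functions is a convex function of $(\frac1{p_1},\frac1{p_2},\frac1p)$. For $\mathcal C_\delta$, bounds on simple functions extend to all functions by dominated convergence and Fatou's lemma.

The point $(\frac1{p_1},\frac1{p_2})$ lies in the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. We have $\lambda_0=1$ at these vertices and $\lambda_0=0$ at the midpoints of the sides. So the three propositions give
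\begin{equation}\label{eq:piece}
\|\mathcal C_\delta(f,g)\|_p\lesssim\delta^{-\lambda_0(p_1,p_2)}\log(2/\delta)\|f\|_{p_1}\|g\|_{p_2}
\end{equation}
at these six points. Joining the midpoints cuts the triangle into four triangles, on each of which $\lambda_0$ is an affine function of $(\frac1{p_1},\frac1{p_2})$. Hence \eqref{eq:piece} holds everywhere. If $\lambda>\lambda_0$, the series in \eqref{eq:dec} therefore converges in operator norm. Its sum extends \eqref{eq:cone} to $L^{p_1}\times L^{p_2}$ and satisfies \eqref{eq:main}.
\end{proof}

\section{Proofs of Propositions~\ref{prop:kernel} and \ref{prop:221}}\label{sec:easy}

\subsection{Proof of Proposition~\ref{prop:kernel}: the kernel estimate}
Take $\zeta\in C_c^\infty([-1,1])$ with $\sum_{j\in\Z}\zeta(\cdot-j)=1$, and split $M_\delta$ into the pieces
\[
M_\delta(\xi,\eta)\,\zeta(s/\delta-j)\,\zeta(t/\delta-k),\qquad j,k\in\Z .
\]
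A piece vanishes unless $(\delta j,\delta k)$ is within $O(\delta)$ of the unit circle, so only $O(\delta^{-1})$ pieces remain. After the linear substitution $\xi_1=\delta(j\xi_2+\xi_1')$, $\eta_1=\delta(k\eta_2+\eta_1')$, such a piece becomes
\[
\psi\big(\delta^{-1}-\delta(j+\sigma)^2-\delta(k+\tau)^2\big)\zeta(\sigma)\zeta(\tau)\varphi(\xi_2)\varphi(\eta_2),\qquad\sigma=\xi_1'/\xi_2,\quad\tau=\eta_1'/\eta_2 .
\]
These functions are supported in a fixed compact set. Since $\delta|j|,\delta|k|\lesssim1$, their derivatives of each order are uniformly bounded. Their inverse Fourier transforms thus have $L^1$ norm $O(1)$, and this norm is unchanged by linear substitutions. Summing gives $\|\check M_\delta\|_1\lesssim\delta^{-1}$. The second assertion follows from the inequalities of Minkowski and H\"older. \qed

\subsection{Proof of Proposition~\ref{prop:221}: the $L^2\times L^2\to L^1$ estimate}
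Let $V_\rho$ be the linear multiplier operator with symbol $\varphi(\xi_2)e^{-2\pi i\rho s^2/\delta}$. Fourier inversion applied to $\psi$ gives, for Schwartz functions,
\[
\mathcal C_\delta(f,g)=\int_\R\widehat\psi(\rho)e^{2\pi i\rho/\delta}\,V_\rho f\cdot V_\rho g\,d\rho .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|\mathcal C_\delta(f,g)\|_1\le\|\widehat\psi\|_1\|\varphi\|_\infty^2\|f\|_2\|g\|_2$. \qed

\section{$L^2$ estimates: proof of Proposition~\ref{prop:key}}\label{sec:L2}

Let $E\subset\R^2$ be compact. We say that $M\in C_c^\infty(\R^4)$ is \emph{carried by $E$} if $\xi_2,\eta_2\in[1/2,2]$ and $(s,t)\in E$ on $\supp M$. Put
\[
A(E):=\Big(\sup_s\int_\R\frac{\mathbf 1_E(s,t)}{|s-t|^{1/2}}\,dt\Big)^{1/2}\Big(\sup_t\int_\R\frac{\mathbf 1_E(s,t)}{|s-t|^{1/2}}\,ds\Big)^{1/2}.
\]

\begin{lemma}\label{lem:222}
If $M$ is carried by $E$ and $|M|\le1$, then $\|T_M(f,g)\|_2\le2A(E)\|f\|_2\|g\|_2$.
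\end{lemma}

Given a basis $v=(v_1,v_2)$ of $\R^2$, a \emph{$v$-derivative of order $n$} is a product of $n$ operators taken from $v_i\cdot\nabla_\xi$ and $v_i\cdot\nabla_\eta$, $i=1,2$.

\begin{lemma}\label{lem:loc}
Suppose that $M$ is carried by $E$ and that $|DM|\le1$ for all $v$-derivatives $D$ of orders $0,\dots,4$. If $(p_1,p_2)$ is $(2,\infty)$ or $(\infty,2)$, then, with an absolute constant,
\[
\|T_M(f,g)\|_2\lesssim A(E)\,|\det(v_1,v_2)|^{-1/2}\|f\|_{p_1}\|g\|_{p_2}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:222}: products of plane waves}
Substituting $\xi=(as,a)$ and $\eta=(bt,b)$, we get $T_M(f,g)=\iint_EH_{s,t}\,ds\,dt$, where
\[
H_{s,t}(x)=\iint_{[1/2,2]^2}M(as,a,bt,b)\widehat f(as,a)\widehat g(bt,b)\,e^{2\pi i[a(sx_1+x_2)+b(tx_1+x_2)]}\,ab\,da\,db .
\]
The map $x\mapsto(sx_1+x_2,tx_1+x_2)$ has determinant $s-t$. Plancherel's theorem in $(a,b)$ therefore gives
\[
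\|H_{s,t}\|_2\le\frac{2F(s)G(t)}{|s-t|^{1/2}},\qquad F(s)^2:=\int_{1/2}^2|\widehat f(as,a)|^2a\,da ,
\]
with $G$ defined from $g$ in the same way. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\|T_M(f,g)\|_2\le2\Big(\iint_E\frac{F(s)^2}{|s-t|^{1/2}}\,ds\,dt\Big)^{1/2}\Big(\iint_E\frac{G(t)^2}{|s-t|^{1/2}}\,ds\,dt\Big)^{1/2}\le2A(E)\|F\|_2\|G\|_2 .
\]
Finally, $\|F\|_2\le\|f\|_2$ and $\|G\|_2\le\|g\|_2$. \qed

\subsection{Proof of Lemma~\ref{lem:loc}: localization}
By symmetry we may take $(p_1,p_2)=(2,\infty)$. Let $J=|\det(v_1,v_2)|$ and $\omega(x)=1+(v_1\cdot x)^2+(v_2\cdot x)^2$, so that $\int\omega^{-2}=\pi/J$ and $\int\omega^{-4}=\pi/(3J)$. Write
\[
T_M(f,g)(x)=\int_{\R^4}\check M(y,z)\,\omega(x-y)\omega(x-z)\,(f/\omega)(x-y)\,(g/\omega)(x-z)\,dy\,dz .
\]
The factor $\omega(x-y)\omega(x-z)$ is a polynomial of degree $4$ in the quantities $v_i\cdot y$ and $v_i\cdot z$, with coefficients $O(\omega(x)^2)$. Multiplying $\check M$ by one of these quantities amounts, up to a constant, to applying a first order $v$-derivative to $M$. Hence
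\[
\omega^{-2}|T_M(f,g)|\lesssim\sum_D|T_{DM}(f/\omega,g/\omega)|,
\]
where $D$ runs over the $v$-derivatives of order at most $4$. Lemma~\ref{lem:222} applies to each $DM$, and $\|g/\omega\|_2^2\le\pi J^{-1}\|g\|_\infty^2$. Using this for the translates of $f$ and $g$ by $x_0\in\R^2$, we obtain
\[
\int_{\R^2}\frac{|T_M(f,g)(x)|^2}{\omega(x-x_0)^4}\,dx\lesssim A(E)^2J^{-1}\|g\|_\infty^2\int_{\R^2}\frac{|f(x)|^2}{\omega(x-x_0)^2}\,dx .
\]
Integration in $x_0$ finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:key}}
By Proposition~\ref{prop:kernel} we may assume that $\delta\le\frac18$. Then $(s,t)$ lies in the annulus $\frac34\le s^2+t^2\le1$ on $\supp M_\delta$. This annulus is covered by the open sets
\[
U_{\rm I}=\{t>\tfrac12,\ s<\tfrac13\},\qquad U_{\rm II}=\{t>\tfrac12,\ s>\tfrac14\}
\]
and their images under the group generated by $(s,t)\mapsto(t,s)$ and $(s,t)\mapsto(-s,-t)$. These two maps correspond to interchanging $f$ and $g$ and to reflecting $x_1$, so they preserve the pair of estimates to be proved. By a partition of unity independent of $\delta$, it is enough to treat the symbol $\chi(s,t)M_\delta$, where $\chi\in C_c^\infty(U_{\rm I})$ (Case I) or $\chi\in C_c^\infty(U_{\rm II})$ (Case II). Define
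\[
\begin{array}{llll}
\text{Case I:} & d=s, & \theta_0=\delta^{1/2}, & c=1;\\[2pt]
\text{Case II:} & d=s-t, & \theta_0=\delta, & c=2^{-1/2}.
\end{array}
\]
Let $\theta$ run over the $O(\log(2/\delta))$ numbers $\theta_0,2\theta_0,4\theta_0,\dots$ that are less than $2$. Put $\beta_\theta=\gamma$ if $\theta=\theta_0$, and $\beta_\theta=\beta$ otherwise. On the support of $\chi M_\delta$ we have $|d|\le1$, and so $\sum_\theta\beta_\theta(d/\theta)=1$ by telescoping. It thus suffices to show that, for each $\theta$, the operator with symbol
\[
M:=\psi\Big(\frac{1-s^2-t^2}{\delta}\Big)\beta_\theta\Big(\frac d\theta\Big)\chi(s,t)\varphi(\xi_2)\varphi(\eta_2)
\]
has norm $O(1)$. This symbol is carried by the set $E$ of those $(s,t)\in\supp\chi$ for which
\[
0\le1-s^2-t^2\le2\delta,\qquad|d|\le2\theta,\qquad\text{and}\quad|d|\ge\theta/2\ \text{ if }\theta>\theta_0 .
\]

We use Lemma~\ref{lem:loc} with
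\[
v_1=(\delta,0),\qquad v_2=\frac\delta\theta\,(c,1),\qquad\det(v_1,v_2)=\frac{\delta^2}\theta .
\]
From now on $D$ is a $v$-derivative of order between $1$ and $4$, and derivatives are evaluated on $\supp M$. The operator $v_1\cdot\nabla_\xi$ sends $\xi_1-c\xi_2$ to $\delta$ and $\xi_2$ to $0$. The operator $v_2\cdot\nabla_\xi$ sends $\xi_1-c\xi_2$ to $0$ and $\xi_2$ to $\delta/\theta\le1$. Since $s-c=(\xi_1-c\xi_2)/\xi_2$, and likewise for $t$, it follows that
\begin{equation}\label{eq:Ds}
|Ds|\lesssim\delta+\frac\delta\theta|s-c|,\qquad|Dt|\lesssim\delta+\frac\delta\theta|t-c| .
\end{equation}
In particular $Ds$, $Dt$, $D\xi_2$ and $D\eta_2$ are $O(1)$. We claim that
\begin{equation}\label{eq:claim}
|D(s^2)|+|D(t^2)|\lesssim\delta,\qquad|Dd|\lesssim\theta,\qquad A(E)\lesssim\delta\theta^{-1/2}.
\end{equation}
The first two bounds and the chain rule give $|DM|\lesssim1$. Lemma~\ref{lem:loc} then bounds the norm of $T_M$ by a constant times $\delta\theta^{-1/2}(\delta^2/\theta)^{-1/2}=1$, as required. It remains to check \eqref{eq:claim}.

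\smallskip
\emph{Case I.} On $E$ we have $|s|\le2\theta$ and $0\le1-t\le1-t^2\le s^2+2\delta\lesssim\theta$. So \eqref{eq:Ds} gives $|Dt|\lesssim\delta$ and $|Dd|=|Ds|\lesssim\delta/\theta\le\theta$. By the Leibniz rule, $|D(t^2)|\lesssim\delta$ and
\[
|D(s^2)|\lesssim|s|\,\frac\delta\theta+\frac{\delta^2}{\theta^2}\lesssim\delta .
\]
For fixed $s$, the number $t^2$ lies in an interval of length $2\delta$ and $t\ge\frac12$, so $t$ ranges over a set of measure $O(\delta)$. For fixed $t$, the variable $s$ ranges over a set of measure $O(\delta/\theta)$. Indeed, if $\theta>\theta_0$ then $s^2$ lies in an interval of length $2\delta$ and $|s|\ge\theta/2$, while if $\theta=\theta_0$ then $|s|\le2\theta=2\delta/\theta$. Since $|s-t|\ge\frac16$ on $E$, we get $A(E)\lesssim\delta\theta^{-1/2}$.

\smallskip
\emph{Case II.} On $E$, both $|2s^2-1|$ and $|2t^2-1|$ are at most $|s^2-t^2|+2\delta\lesssim\theta$. As $s,t>0$, this means that $|s-c|+|t-c|\lesssim\theta$. So \eqref{eq:Ds} gives $|Ds|+|Dt|\lesssim\delta\le\theta$, and the first two bounds in \eqref{eq:claim} follow. Since $s,t\ge\frac14$, all horizontal and vertical sections of $E$ have measure $O(\delta)$. If $\theta>\theta_0$, then $|s-t|\ge\theta/2$ on $E$, whence $A(E)\lesssim\delta\theta^{-1/2}$. If $\theta=\theta_0=\delta$, then $A(E)\le\int_{|r|\le2\delta}|r|^{-1/2}\,dr\lesssim\delta\theta^{-1/2}$.

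\smallskip
This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}. \qed

\appendix
\section{A necessary condition}\label{app}

\begin{proposition}\label{prop:nec}
Let $\varphi\not\equiv0$, $\lambda>0$ and $\frac1p=\frac1{p_1}+\frac1{p_2}<\frac12$. If \eqref{eq:main} holds for Schwartz functions, then $\lambda\ge1-\frac2p$.
\end{proposition}

We use a focusing example and two standard facts from \cite[Chapter VIII]{Ste93}. First, if $h\in C_c^\infty(\R^2)$ and $\Phi$ is smooth and real with nonvanishing Hessian determinant near $\supp h$, then $\int h(\xi)e^{2\pi i(x\cdot\xi-R\Phi(\xi))}\,d\xi=O(R^{-1})$ uniformly in $x$. Second, if $w\in C_c^\infty([0,\infty))$, then
\begin{equation}\label{eq:asymp}
\lim_{R\to\infty}(2\pi R)^{1+\lambda}\Big|\int_0^\infty r^\lambda w(r)e^{2\pi iRr}\,dr\Big|=\Gamma(1+\lambda)|w(0)| .
\end{equation}

\begin{proof}
Take $0\le\kappa\in C_c^\infty((\frac12,1))$ with $\kappa(2^{-1/2})>0$, and let $\widehat{f_R}(\xi)=e^{-2\pi iRs^2}\kappa(s)\overline{\varphi(\xi_2)}$. The Hessian determinant of $\xi_1^2/\xi_2^2$ is $-4\xi_1^2/\xi_2^6$, which does not vanish on $\supp\widehat{f_R}$. Hence $\|f_R\|_\infty\lesssim R^{-1}$. Also $\|f_R\|_2\lesssim1$, and so $\|f_R\|_{p_i}\lesssim R^{-1+2/p_i}$, because $p_i>2$. The Fourier transform of $\mathcal C^\lambda(f_R,f_R)$ is supported in a fixed compact set, so Bernstein's inequality and \eqref{eq:main} give
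\[
|\mathcal C^\lambda(f_R,f_R)(0)|\lesssim R^{-2+2/p}.
\]
On the other hand, passing to polar coordinates in $(s,t)$ and setting $r=1-s^2-t^2$, we find
\[
|\mathcal C^\lambda(f_R,f_R)(0)|=\Big(\int a|\varphi(a)|^2\,da\Big)^2\,\Big|\int_0^1r^\lambda w(r)e^{2\pi iRr}\,dr\Big|,
\]
where $w(r)=\frac12\int_0^{\pi/2}\kappa(\sqrt{1-r}\cos\vartheta)\kappa(\sqrt{1-r}\sin\vartheta)\,d\vartheta$. This function is smooth, vanishes for $r\ge\frac12$, and has $w(0)>0$. By \eqref{eq:asymp}, $R^{-1-\lambda}\lesssim R^{-2+2/p}$ for large $R$, which forces $\lambda\ge1-\frac2p$.
\end{proof}

\begin{thebibliography}{BGSY15}

\bibitem[BL76]{BL76}
J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[BGSY15]{BGSY15}
F. Bernicot, L. Grafakos, L. Song, and L. Yan, \emph{The bilinear Bochner--Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

\bibitem[C\'or82]{Cor82}
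A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), no. 3, 215--226.

\bibitem[Fef73]{Fef73}
C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem[GL06]{GL06}
L. Grafakos and X. Li, \emph{The disc as a bilinear multiplier}, Amer. J. Math. \textbf{128} (2006), 91--119.

\bibitem[GWZ20]{GWZ20}
L. Guth, H. Wang, and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. (2) \textbf{192} (2020), 551--581.

\bibitem[HM26]{HM26}
P. Honz\'{\i}k and M. Male\v{c}ek, \emph{Boundedness of bilinear radial Fourier multipliers}, arXiv:2601.09412 (2026).

\bibitem[JLV18]{JLV18}
E. Jeong, S. Lee, and A. Vargas, \emph{Improved bound for the bilinear Bochner--Riesz operator}, Math. Ann. \textbf{372} (2018), 581--609.

\bibitem[Moc93]{Moc93}
G. Mockenhaupt, \emph{A note on the cone multiplier}, Proc. Amer. Math. Soc. \textbf{117} (1993), 145--152.

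\bibitem[RSSZ26]{RSSZ26}
L. Roncal, S. Shrivastava, K. Shuin, and L. Zheng, \emph{The bilinear cone multiplier on $\R^2\times\R^2$}, arXiv:2605.19500 (2026).

\bibitem[Ste79]{Ste79}
E. M. Stein, \emph{Some problems in harmonic analysis}, Proc. Sympos. Pure Math. \textbf{35}, Part 1, Amer. Math. Soc., 1979, 3--20.

\bibitem[Ste93]{Ste93}
E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[TVV98]{TVV98}
T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\end{thebibliography}

\end{document}
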